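# Dual floating bodies of arbitrary convex bodies and a maximal inequality for caps

Claude

*Autonomous unpublished manuscript*

**Abstract.** Besau and Werner computed the volume derivative of the floating body conjugated by duality for $C^2_+$ bodies in spherical, hyperbolic and de Sitter space. We prove that their formula holds with no regularity assumption, as an identity in $(0,\infty]$. We also remove all regularity from their weighted Euclidean theorem. The main tool is a new maximal inequality for the caps of a convex body, proved by means of an obstacle problem. It also gives sharp $L^q$ convergence of the support functions of floating bodies, and it removes the rolling-ball hypotheses from three asymptotic formulas for random polytopes.

## 1. Introduction

Let $d\ge2$. A convex body in $\mathbb R^d$ is a compact convex set with interior points. We write $V$ for volume, $B$ for the unit ball, $\kappa_d=V(B)$, $\sigma$ for the surface measure on $\mathbb S=\partial B$, and $\omega=\sigma(\mathbb S)$. Put
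$$\alpha=\frac2{d+1},\qquad a_d=\frac{2^{(d+1)/2}\kappa_{d-1}}{d+1}=V\{(s,z)\in\mathbb R^{d-1}\times\mathbb R:\ |s|^2/2\le z\le1\}.$$
For a convex body $K$, the symbols $h_K,\rho_K,K^\circ$ denote the support function, radial function and polar body. The outer unit normal $\nu_K$ and the generalized Gauss–Kronecker curvature $H_K$ exist almost everywhere on $\partial K$. If $0\in\operatorname{int}K$, put $x^\circ=\nu_K(x)/(x\cdot\nu_K(x))$. Negative powers of $0$ equal $+\infty$.

Call a Borel measure $\mu$ on $K$, possibly infinite, *admissible* if it has a positive continuous density $\varphi$ on some collar $\{y\in K:\operatorname{dist}(y,\partial K)\le\eta\}$. Its *floating body* is
$$K_\delta=\{y:\ y\cdot u\le\tau\ \text{ for all }(u,\tau)\in\mathbb S\times\mathbb R\text{ with }\mu\{z\in K:z\cdot u\ge\tau\}\le\delta\}.$$

A *non-Euclidean convex body* will mean one of the following:

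- a convex body in $\mathbb S^d$ that lies in an open hemisphere;
- a convex body in $\mathbb H^d$;
- a proper future-directed de Sitter convex body, that is, the dual of a convex body in $\mathbb H^d$.

As in [4], the duality $L\mapsto L^*$ is induced by the duality of convex cones in $\mathbb R^{d+1}$ or $\mathbb R^{d,1}$. The floating body $\mathcal F_\delta$ is formed with the intrinsic volume measure, and $\mathcal F^*_\delta L=(\mathcal F_\delta L^*)^*$. Intrinsic quantities carry a superscript $\diamond$. The flat counterpart of $\mathcal F_\delta^*L$ is the separation body
$$I_\delta L=\{y\in\mathbb R^d:V_1(\operatorname{conv}(L\cup\{y\}))-V_1(L)\le\delta\},\qquad V_1(L)=\kappa_{d-1}^{-1}\int_{\mathbb S}h_L\,d\sigma .$$

### Known results

The main theorem of Besau and Werner [4, Theorem 1.1] states that a non-Euclidean convex body $L$ of class $C^2_+$ satisfies
$$\lim_{\delta\to0^+}\Big(\frac{a_d}\delta\Big)^{\alpha}\operatorname{Vol}^\diamond(\mathcal F^*_\delta L\setminus L)=\int_{\partial L}(H^\diamond_L)^{-\frac1{d+1}}\,d\operatorname{Vol}^\diamond_{\partial L}.\tag{1}$$
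For $L\subset\mathbb R^d$ of class $C^2_+$, they prove [4, Theorem 1.3]
$$\lim_{\delta\to0^+}\delta^{-\alpha}\,V(I_\delta L\setminus L)=\frac{(d+1)^\alpha}2\int_{\partial L}H_L^{-\frac1{d+1}}\,d\mathcal H^{d-1}.\tag{2}$$
Both follow from their weighted formula [4, Theorem 3.7]
$$\lim_{\delta\to0^+}\Big(\frac{a_d}\delta\Big)^{\alpha}\int_{(K_\delta)^\circ\setminus K^\circ}\psi=\int_{\partial K}\frac{\psi(x^\circ)\,H_K(x)^{\frac{d+2}{d+1}}}{\varphi(x)^{\alpha}\,(x\cdot\nu_K(x))^{d+1}}\,d\mathcal H^{d-1}(x).\tag{3}$$
This is proved when $K$ is $C^{1,1}$, that is, when a ball rolls freely in $K$. The unweighted $C^2_+$ case is due to Meyer and Werner [15]. Example 3.8 of [4] shows that the limit in (3) can be infinite for a strictly convex $C^1$ body.

Formula (2) was stated for general bodies, without proof, in the preprint [17], where it is attributed to a private communication of O. Mordhorst. I know of no proof of (1), (2) or (3) that dispenses with a rolling ball in the body whose floating body is taken.

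By contrast, the volume derivatives of floating and illumination bodies themselves are known for all convex bodies; see [18, 3, 5] and the recent paper [2]. Those proofs use the majorant $\varrho^{-(d-1)/(d+1)}$, where $\varrho(x)$ is the radius of the largest ball in $K$ that contains $x\in\partial K$. This majorant is always integrable over $\partial K$. In the dual problem one integrates over normal directions instead, and there it can fail to be integrable even when the limit is finite (Section 6.1).

### New results

**Theorem 1.** *Formula (1) holds for every non-Euclidean convex body, and formula (2) holds for every convex body in $\mathbb R^d$. In both cases the limit exists in $(0,\infty]$.*

For the weighted version, call $u\in\mathbb S$ *regular* if $h_K$ is differentiable at $u$, with gradient $x(u)\in\partial K$, and
$$h_K(u+\xi)=x(u)\cdot(u+\xi)+\tfrac12\,\xi\cdot A\xi+o(|\xi|^2),\qquad \xi\in u^\perp,\tag{4}$$
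for some positive semidefinite operator $A=A(u)$ on $u^\perp$. By Aleksandrov's theorem, almost every $u$ is regular. Set
$$f_K(u)=\det A(u),\qquad k_K(u)=f_K(u)^{-\frac1{d+1}}\in(0,\infty].$$

**Theorem 2.** *Let $K$ be any convex body with $0\in\operatorname{int}K$, and let $L=K^\circ$. Let $\mu$ be admissible, and let $\psi$ be positive and continuous near $\partial L$. Then, in $(0,\infty]$,*
$$\begin{aligned}\lim_{\delta\to0^+}\Big(\frac{a_d}\delta\Big)^{\alpha}\int_{(K_\delta)^\circ\setminus L}\psi&=\int_{\mathbb S}\frac{\psi(u/h_K(u))\,k_K(u)}{\varphi(x(u))^\alpha\,h_K(u)^{d+1}}\,d\sigma(u)\\&=\int_{\partial L}\frac{\psi(y)\,(y\cdot\nu_L(y))^2}{\varphi(y^\circ)^{\alpha}}\,H_L(y)^{-\frac1{d+1}}\,d\mathcal H^{d-1}(y).\end{aligned}\tag{5}$$
*If $\int_{\partial K}H_K\,d\mathcal H^{d-1}=\omega$, this equals the right side of (3). Otherwise it is $+\infty$. If $k_K\in L^1(\sigma)$, the positivity of $\psi$ can be dropped.*

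Thus, for positive weights, the limit is finite exactly when the Gauss curvature measure of $K$ has no singular part and $H_K\in L^{(d+2)/(d+1)}(\partial K)$.

The key step is an inequality for caps. Put
$$C_K(u,t)=\{y\in K:y\cdot u\ge h_K(u)-t\},\qquad v_K(u,t)=V(C_K(u,t)).$$
Let $b_K(u)=h_K(u)+h_K(-u)$ be the width, and define the *cap maximal function*
$$M_K(u)=\sup_{0<t\le b_K(u)}\ t\,\Big(\frac{a_d}{v_K(u,t)}\Big)^{\alpha}.$$
It is lower semicontinuous, hence measurable.

**Theorem 3.** *Let $K$ be a convex body with $rB\subset K\subset RB$. Then $k_K\le M_K$ almost everywhere, and there is a constant $c_0=c_0(d,R/r)$ such that*
$$\sigma\{M_K>c_0\lambda\}\le2\,\sigma\{k_K>\lambda\}\qquad\text{for all }\lambda>0.\tag{6}$$
*In particular, $\int k_K^q\,d\sigma\le\int M_K^q\,d\sigma\le2c_0^q\int k_K^q\,d\sigma$ for every $q>0$.*

There is no loss at $q=1$, which is the exponent needed for Theorems 1 and 2. These follow from a stronger statement about support functions.

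**Theorem 4.** *Let $\mu$ be admissible on a convex body $K$, and put $\Delta_\delta=h_K-h_{K_\delta}$. At every regular $u$,*
$$\lim_{\delta\to0^+}(a_d/\delta)^\alpha\Delta_\delta(u)=\varphi(x(u))^{-\alpha}k_K(u).\tag{7}$$
*Let $0<q<\infty$. If $k_K\in L^q(\sigma)$, the convergence holds in $L^q(\sigma)$. Otherwise $\delta^{-\alpha q}\int\Delta_\delta^q\,d\sigma\to\infty$. Moreover,*
$$\int_{\mathbb S}\Delta_\delta\,d\sigma\le c\int_{\mathbb S}\min\{\delta^\alpha k_K,\ \delta^{1/d}\}\,d\sigma\qquad(0<\delta\le\delta_0).\tag{8}$$
*If $rB\subset K\subset RB$, then $c$ and $\delta_0$ depend only on $d,r,R,\eta$ and the minimum of $\varphi$ on the collar.*

Applications, including those to random polytopes, are given in Section 6.

## 2. Standard facts

For $E\subset\mathbb S$, let $\tau_K(E)$ be the set of points of $\partial K$ having an outer normal in $E$. The surface area measure is $S_K(E)=\mathcal H^{d-1}(\tau_K(E))$. When $u$ is fixed, $P$ is the orthogonal projection onto $u^\perp$, and $|D|$ is the $(d-1)$-volume of $D\subset u^\perp$.

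**(F1)** The function $f_K$ is the density of the absolutely continuous part of $S_K$ (see [13]). So $\int_Ef_K\,d\sigma\le S_K(E)$ for Borel sets $E$.

**(F2)** If $0\in\operatorname{int}K$ and $g\ge0$ is Borel, then
$$\int_{\partial K}g(x)\,x\cdot\nu_K(x)\,d\mathcal H^{d-1}(x)=\int_{\mathbb S}g(\rho_K(w)w)\,\rho_K(w)^d\,d\sigma(w).$$

**(F3)** (Aleksandrov's variational lemma [16, Lemma 7.5.3].) Let $G$ be a convex body with $0\in\operatorname{int}G$, let $g\in C(\mathbb S)$, and put $G_s=\{y:y\cdot u\le h_G(u)+sg(u)\ \forall u\in\mathbb S\}$. Then $(V(G_s)-V(G))/s\to\int g\,dS_G$ as $s\to0^+$.

**(F4)** If a convex body $C$ contains a segment of length $\ell$ parallel to $u$, then $V(C)\ge\ell|PC|/d$, by Steiner symmetrization. A convex body $D\subset u^\perp$ satisfies $|D|\,|(D-D)^\circ|\ge\kappa_{d-1}^2(2d-2)^{1-d}$, by John's theorem.

**(F5)** (See [11, Section 2].) If $u$ is regular and $f_K(u)>0$, then $u$ is the only outer unit normal at $x(u)$, and $H_K(x(u))f_K(u)=1$. For Borel $g\ge0$,
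$$\int_{\{f_K>0\}}g\,d\sigma=\int_{\{H_K>0\}}g(\nu_K)\,H_K\,d\mathcal H^{d-1}.$$

Finally, suppose $rB\subset K\subset RB$, $0<t\le2R$, and $x\in K$ satisfies $x\cdot u=h_K(u)$. Then $C_K(u,t)\supset x+\frac t{2R}(K-x)$. Hence
$$C_K(u,t)\ \text{ contains a ball of radius }\ \frac{rt}{2R}.\tag{9}$$

## 3. The maximal inequality

We replace the inscribed balls of [18] by inscribed bodies $G$ with $S_G\ge\varepsilon\sigma$. This condition bounds the Gauss curvature only, and not the individual principal curvatures.

The first lemma plays the role of F. Riesz's rising sun lemma. It solves an obstacle problem of Monge–Ampère type (compare [14]) by the variational method of Minkowski and Aleksandrov. A one-variable relative of $M_K$ is the minimal operator of [8].

**Lemma 5.** *Let $B\subset K\subset RB$ and $0<\varepsilon<\varepsilon_0:=\kappa_d(4R)^{-d}/(R\omega)$. There is a convex body $G$ with $\frac12K\subset G\subset K$ and $S_G\ge\varepsilon\sigma$, such that the open set $U=\{u\in\mathbb S:h_G(u)<h_K(u)\}$ satisfies*
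$$S_K(U)\le2^dR\,\varepsilon\,\sigma(U).$$

*Proof.* By Blaschke's selection theorem, the continuous functional
$$J(G)=V(G)-\varepsilon\int_{\mathbb S}h_G\,d\sigma$$
has a maximizer $G$ among the nonempty compact convex subsets of $K$.

*Step 1: $G\supset\frac12K$.* Since $J(G)\ge J(K)$ and $\int h_G\,d\sigma\ge0$,
$$V(K)-V(G)\le\varepsilon R\omega<\kappa_d(4R)^{-d}.$$
Suppose $h_G(u)<h_K(u)/2$ for some $u$. As $h_K\ge1$, the cap $C_K(u,1/2)$ is then disjoint from $G$. By (9) its volume is at least $\kappa_d(4R)^{-d}$, a contradiction.

*Step 2: first variation.* Let $g\in C(\mathbb S)$ satisfy $h_G+sg\le h_K$ for all small $s>0$. The body $G_s$ of (F3) lies in $K$, and $h_{G_s}\le h_G+sg$. Therefore
$$0\ge J(G_s)-J(G)\ge V(G_s)-V(G)-\varepsilon s\int g\,d\sigma .$$
By (F3), $\int g\,dS_G\le\varepsilon\int g\,d\sigma$. Every $g\le0$ is allowed, so $S_G\ge\varepsilon\sigma$. Every $g\ge0$ with compact support in $U$ is allowed, so $S_G(U)=\varepsilon\sigma(U)$.

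*Step 3: comparison of $K$ and $G$.* Let $E=\{w\in\mathbb S:\rho_G(w)<\rho_K(w)\}$.

If $x\in\tau_K(U)$, then $x\cdot u=h_K(u)>h_G(u)$ for some $u$. So $x\notin G$, and $x/|x|\in E$.

If $w\in E$, then $y=\rho_G(w)w$ lies in $\operatorname{int}K$. Any outer unit normal $u$ of $G$ at $y$ has $h_G(u)=y\cdot u<h_K(u)$. So $y\in\tau_G(U)$.

Apply (F2) to $K$ and to $G$, using $x\cdot\nu_K(x)\ge1$, $\rho_K\le2\rho_G$ and $y\cdot\nu_G(y)\le R$. This gives
$$S_K(U)\le\int_E\rho_K^d\,d\sigma\le2^d\int_E\rho_G^d\,d\sigma\le2^dR\,S_G(U)=2^dR\,\varepsilon\,\sigma(U).\qquad\square$$

The next lemma is a geometric form of Aleksandrov's estimate for the Monge–Ampère operator. A related use of volume products of caps appears in [1].

**Lemma 6.** *Let $G$ be a convex body with $\frac12B\subset G\subset RB$ and $S_G\ge\varepsilon\sigma$. There is $c_1=c_1(d,R)>0$ such that*
$$v_G(u,t)\ge c_1\sqrt\varepsilon\;t^{(d+1)/2}\qquad(u\in\mathbb S,\ 0<t\le2R).$$

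*Proof.* Let $C=C_G(u,t)$ and $D=PC$, and choose $x\in G$ with $x\cdot u=h_G(u)$. Put
$$\Xi=\{\xi\in u^\perp:h_{D-D}(\xi)<t\},\qquad\Theta=\Big\{\frac{u+\xi}{|u+\xi|}:\xi\in\Xi\Big\}.$$
By (9), $C$ contains a ball of diameter $t/(2R)$, so $|\xi|\le2R$ on $\Xi$. With $\theta=(1+4R^2)^{-1/2}$, we get $w\cdot u\ge\theta$ for $w\in\Theta$, and
$$\sigma(\Theta)=\int_\Xi(1+|\xi|^2)^{-d/2}\,d\xi\ge\theta^d\,t^{d-1}|(D-D)^\circ|.$$

We claim that $\tau_G(\Theta)\subset C$. Let $y\in G\setminus C$ and $\xi\in\Xi$. The segment $[x,y]$ contains a point $y'\in C$ with $(y'-x)\cdot u=-t$. Then
$$(y'-x)\cdot(u+\xi)\le-t+h_{D-D}(\xi)<0.$$
Hence $y\cdot(u+\xi)<x\cdot(u+\xi)$, and $u+\xi$ is not an outer normal at $y$. This proves the claim.

Each point of $\tau_G(\Theta)$ has a normal $w$ with $w\cdot u\ge\theta>0$, so it is the highest point of $G$ on its line parallel to $u$. Thus $P$ is injective on $\tau_G(\Theta)$, with Jacobian at least $\theta$ almost everywhere. By the claim and (F4),
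$$|D|\ge\theta S_G(\Theta)\ge\theta\varepsilon\sigma(\Theta)\ge c(d,R)\,\varepsilon\,t^{d-1}/|D|.$$
So $|D|\ge\sqrt{c(d,R)\varepsilon}\;t^{(d-1)/2}$. Finally, (F4) gives $V(C)\ge t|D|/(2Rd)$. $\square$

**Proof of (6).** Both $M_K$ and $k_K$ are homogeneous of degree $-(d-1)/(d+1)$ in $K$, so we may assume $r=1$. Put $\Lambda=\max\{2^dR,\ R^{d-1}/\varepsilon_0\}$ and $c_2=(a_d/c_1)^\alpha$. We claim that for every $\varepsilon>0$ there is an open set $U\subset\mathbb S$ with
$$S_K(U)\le\Lambda\varepsilon\,\sigma(U),\qquad M_K\le c_2\,\varepsilon^{-\frac1{d+1}}\ \text{ on }\mathbb S\setminus U.$$

If $\varepsilon\ge\varepsilon_0$, take $U=\mathbb S$ and use $S_K(\mathbb S)\le R^{d-1}\omega$. If $\varepsilon<\varepsilon_0$, take $G$ and $U$ from Lemma 5. For $u\notin U$ we have $h_G(u)=h_K(u)$, so $C_G(u,t)\subset C_K(u,t)$ for all $t$. Lemma 6 then gives the bound on $M_K(u)$, proving the claim.

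By (F1) and Markov's inequality, $\sigma(U\cap\{f_K\ge2\Lambda\varepsilon\})\le\sigma(U)/2$. Therefore
$$\sigma\{M_K>c_2\varepsilon^{-\frac1{d+1}}\}\le\sigma(U)\le2\,\sigma\{f_K<2\Lambda\varepsilon\}.$$
This is (6), with $\lambda=(2\Lambda\varepsilon)^{-1/(d+1)}$ and $c_0=c_2(2\Lambda)^{1/(d+1)}$. $\square$

The remaining assertion of Theorem 3, that $k_K\le M_K$, is proved after Lemma 7.

## 4. The support function of the floating body

Fix a regular $u$, with $x=x(u)$ and $A$ as in (4). We allow $A$ to be singular. Put $Q(\xi)=\frac12\xi\cdot A\xi$ and
$$\Pi=\{(p,z)\in u^\perp\times\mathbb R:\ p\cdot\xi-z\le Q(\xi)\ \ \forall\xi\in u^\perp\}=\{(A\xi,\,Q(\xi)+\tau):\xi\in u^\perp,\ \tau\ge0\}.$$
This is the image of $\{z\ge|s|^2/2\}$ under $(s,z)\mapsto(A^{1/2}s,z)$. Writing $\Pi_Z=\Pi\cap\{z\le Z\}$, we have $V(\Pi_1)=a_d\sqrt{f_K(u)}$. The affine map
$$T_t(y)=\Big(\frac{P(y-x)}{\sqrt t},\ \frac{(x-y)\cdot u}t\Big)$$
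multiplies volumes by $t^{-1/\alpha}$.

**Lemma 7.** *For every $Z>0$, the sets $T_t(C_K(u,Zt))=T_tK\cap\{z\le Z\}$ converge to $\Pi_Z$ in the Hausdorff metric as $t\to0^+$.*

*Proof.* By (4), the convex functions
$$Q_t(\xi)=\max_{(p,z)\in T_tK}(p\cdot\xi-z)=t^{-1}h_{K-x}(u+\sqrt t\,\xi)$$
converge to $Q$ locally uniformly. Every $(p,z)\in T_tK$ satisfies $z\ge0$ and $|p|\le z+\max_{|\xi|=1}Q_t(\xi)$. So the sets in question are uniformly bounded for small $t$, and all their limit points lie in $\Pi_Z$.

Conversely, fix $\xi\in u^\perp$ and $\tau\ge0$. Let $(p_t,z_t)\in T_tK$ attain $Q_t(\xi)$. Then $p_t$ is a subgradient of $Q_t$ at $\xi$. Hence $p_t\to\nabla Q(\xi)=A\xi$ and $z_t=p_t\cdot\xi-Q_t(\xi)\to Q(\xi)$.

Fix $y_0\in\operatorname{int}K$ and put $\theta_t=\tau t/((x-y_0)\cdot u)$. For small $t$, the points $(1-\theta_t)(p_t,z_t)+\theta_tT_t(y_0)$ lie in $T_tK$, and they converge to $(A\xi,Q(\xi)+\tau)$. So every point of $\Pi$ with $z<Z$ is a limit of points of $T_tK\cap\{z\le Z\}$. Such points are dense in $\Pi_Z$. $\square$

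For compact convex sets, Hausdorff convergence implies that the volume of the symmetric difference tends to $0$. Since the caps shrink to $x$, every admissible $\mu$ satisfies
$$\lim_{t\to0^+}t^{-1/\alpha}\mu(C_K(u,t))=m(u):=a_d\,\varphi(x(u))\sqrt{f_K(u)}.\tag{10}$$
For Lebesgue measure this gives $k_K(u)\le M_K(u)$, which completes the proof of Theorem 3.

**Proof of Theorem 4.** Translate so that $rB\subset K\subset RB$. We may assume $\eta\le r$. Let $\varphi_0>0$ be the minimum of $\varphi$ on the collar. Caps of width at most $\eta$ lie in the collar. The definition of $K_\delta$ gives $K_\delta\subset K$ and the following criterion:

$(*)$ If $\mu(K\cap\Sigma)>\delta$ for every closed half-space $\Sigma$ containing $y$, then $y\in K_\delta$.

*Step 1: a majorant.* Let $\delta\le\delta_0:=\frac13\varphi_0\kappa_d(r\eta/2R)^d$ and $u\in\mathbb S$. By (9), there is $t\le\eta$ with $v_K(u,t)=3\delta/\varphi_0$. By Grünbaum's theorem [10], a closed half-space containing the centroid of $C_K(u,t)$ contains at least the fraction $1/e$ of its volume. By $(*)$, this centroid lies in $K_\delta$. Hence $\Delta_\delta(u)\le t$. The definition of $M_K$ and (9) now give
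$$0\le\Delta_\delta(u)\le\min\Big\{\Big(\frac{3\delta}{\varphi_0a_d}\Big)^\alpha M_K(u),\ \ \frac{2R}r\Big(\frac{3\delta}{\varphi_0\kappa_d}\Big)^{1/d}\Big\}.\tag{11}$$

*Step 2: the lower bound in (7).* Let $u$ be regular, $m=m(u)$, and $t=s\delta^\alpha$ with $s>0$ fixed. By (10), $\mu(C_K(u,t))/\delta\to ms^{1/\alpha}$. If $s<m^{-\alpha}$, this cap has measure less than $\delta$ for small $\delta$, so $\Delta_\delta(u)\ge t$. Thus $\liminf\delta^{-\alpha}\Delta_\delta(u)\ge m^{-\alpha}$. In particular, (7) holds when $f_K(u)=0$.

*Step 3: the upper bound in (7).* Now let $m>0$ and $s>m^{-\alpha}$. Choose $\theta\in(0,1)$ with $\theta^2ms^{1/\alpha}>1$.

Consider the compact family of closed half-spaces $\Sigma\subset u^\perp\times\mathbb R$ whose boundary contains $(0,1)$. If $\Sigma=\{z\le1+p\cdot\xi\}$, completing the square gives
$$V(\Sigma\cap\Pi)=(1+Q(\xi))^{1/\alpha}\,V(\Pi_1)\ge V(\Pi_1).$$
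For every other $\Sigma$ in the family, $V(\Sigma\cap\Pi)=\infty$. The continuous functions $\Sigma\mapsto V(\Sigma\cap\Pi_Z)$ increase to $V(\Sigma\cap\Pi)$ as $Z\to\infty$. By compactness, there is $Z$ with
$$\min_\Sigma V(\Sigma\cap\Pi_Z)>\theta\,V(\Pi_1).$$

For small $t$, Lemma 7 gives the same inequality with $T_t(C_K(u,Zt))$ in place of $\Pi_Z$. Also $\varphi\ge\theta\varphi(x)$ on $C_K(u,Zt)$. So every closed half-space containing $x-tu=T_t^{-1}(0,1)$ meets $K$ in measure at least
$$\theta^2m\,t^{1/\alpha}=\theta^2ms^{1/\alpha}\delta>\delta.$$
By $(*)$, $x-tu\in K_\delta$, so $\Delta_\delta(u)\le s\delta^\alpha$. Hence $\delta^{-\alpha}\Delta_\delta(u)\to m^{-\alpha}$, which is (7).

*Step 4: integration.* If $k_K\in L^q$, then $M_K\in L^q$ by Theorem 3. By (11) and dominated convergence, (7) holds in $L^q$. If $k_K\notin L^q$, Fatou's lemma gives $\delta^{-\alpha q}\int\Delta_\delta^q\,d\sigma\to\infty$. Finally, (8) follows from (11) and (6) by integrating distribution functions. $\square$

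## 5. The volume derivatives

**Proof of Theorem 2.** By (11), $h_{K_\delta}\to h_K$ uniformly. For small $\delta$, polar coordinates give
$$\int_{(K_\delta)^\circ\setminus L}\psi=\int_{\mathbb S}\int_{h_{K_\delta}(u)}^{h_K(u)}\frac{\psi(u/s)}{s^{d+1}}\,ds\,d\sigma(u)=\int_{\mathbb S}\Big(\frac{\psi(u/h_K(u))}{h_K(u)^{d+1}}+o(1)\Big)\Delta_\delta(u)\,d\sigma(u),$$
where $o(1)$ is uniform in $u$. Theorem 4 with $q=1$ yields the first equality in (5). Positivity of $\psi$ is used only when $k_K\notin L^1$.

For the second equality we need a curvature relation due to Hug [12], whose short proof we include. Let $u$ be regular, $x=x(u)$, and $y=u/h_K(u)\in\partial L$. By (4) and homogeneity,
$$h_K(y+\zeta)=1+x\cdot\zeta+\frac{P\zeta\cdot AP\zeta}{2|y|}+o(|\zeta|^2),\qquad\zeta\in\mathbb R^d.$$
Since $L=\{h_K\le1\}$, its unique outer unit normal at $y$ is $\nu=x/|x|$. From $x\cdot y=1$ we get $y^\circ=x$ and $u\cdot\nu=1/(|x||y|)$.

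Write the nearby points of $\partial L$ as $y+\zeta-g(\zeta)\nu$, with $\zeta\in\nu^\perp$ and $g(\zeta)=o(|\zeta|)$. The expansion gives
$$g(\zeta)=\tfrac12(u\cdot\nu)\,P\zeta\cdot AP\zeta+o(|\zeta|^2).$$
The map $P:\nu^\perp\to u^\perp$ has Jacobian $u\cdot\nu$. Hence $H_L(y)=(u\cdot\nu)^{d+1}f_K(u)$, or equivalently
$$\frac{k_K(u)}{h_K(u)}=(y\cdot\nu)\,H_L(y)^{-\frac1{d+1}}.\tag{12}$$
Since $\rho_L=1/h_K$, the second equality in (5) follows from (12) and (F2) applied to $L$.

Finally, (F5) gives $\sigma\{f_K>0\}=\int_{\partial K}H_K\,d\mathcal H^{d-1}$. If this is less than $\omega$, then $k_K=\infty$ on a set of positive measure, and (5) is infinite. If it equals $\omega$, then (F5) transforms the integral over $\mathbb S$ in (5) into the right side of (3). $\square$

**Proof of Theorem 1.** We use the reductions of [4], which need no smoothness.

*The non-Euclidean case.* Choose a point $e$ in $\operatorname{int}L$ if $L$ is hyperbolic, in $\operatorname{int}L^*$ if $L$ is a de Sitter body, and in $\operatorname{int}L\cap\operatorname{int}L^*$ if $L$ is spherical. The last set is nonempty. Otherwise, separating the two cones would give a unit vector $v$ with $v\cdot y\ge0$ on $L$ and $v\cdot y\le0$ on $L^*$. Then $v\in L^*$ and $v\cdot v\le0$, which is absurd.

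Apply the gnomonic projection at $e$. The following facts are from [4, Sections 4.1 and 4.2]. The upper sign refers to the sphere, and the image of a de Sitter body is completed to a convex body by adding $B$.

- $L$ becomes a convex body $\bar L$ with $0\in\operatorname{int}\bar L$, and duality becomes polarity. On the sphere there is also a reflection in the origin, which is immaterial because the density below is even. Put $K=\bar L^\circ$.
- Volume becomes the measure with density $\varphi(y)=\psi(y)=\big|1\pm|y|^2\big|^{-(d+1)/2}$. This is positive and continuous near $\partial K$ and $\partial\bar L$.
- Put $a=\big|1\pm|y|^2\big|$ and $b=\big|1\pm(y\cdot\nu_{\bar L}(y))^2\big|$. Then, almost everywhere on $\partial\bar L$,
$$H_L^\diamond=(a/b)^{\frac{d+1}2}H_{\bar L},\qquad d\operatorname{Vol}^\diamond_{\partial L}=b^{1/2}a^{-d/2}\,d\mathcal H^{d-1}.$$

Let $\mu$ be the admissible measure on $K$ that corresponds to volume on $L^*$. For $\delta\le\delta_0$, (9) shows that all caps of measure at most $\delta$ lie in the collar. When $L^*$ is a de Sitter body, we take the collar disjoint from $B$, so these caps are cut off by space-like hyperplanes. Thus, for small $\delta$, the body $\mathcal F_\delta L^*$ corresponds to $K_\delta$, and $\mathcal F_\delta^*L\setminus L$ corresponds to $(K_\delta)^\circ\setminus\bar L$.

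Since $|y^\circ|=1/(y\cdot\nu_{\bar L}(y))$, we have $(y\cdot\nu_{\bar L}(y))^2\varphi(y^\circ)^{-\alpha}=b$. By Theorem 2, the limit in (1) exists and equals
$$\int_{\partial\bar L}b\,a^{-\frac{d+1}2}H_{\bar L}^{-\frac1{d+1}}\,d\mathcal H^{d-1}=\int_{\partial L}(H_L^\diamond)^{-\frac1{d+1}}\,d\operatorname{Vol}^\diamond_{\partial L}.$$

*The Euclidean case.* Assume $0\in\operatorname{int}L$. Let $K=L^\circ$, and let $\mu$ have density $\varphi(x)=\kappa_{d-1}^{-1}|x|^{-d-1}$. In polar coordinates,
$$\mu\{x\in K:x\cdot y\ge1\}=\kappa_{d-1}^{-1}\int_{\mathbb S}(y\cdot u-h_L(u))_+\,d\sigma(u)=V_1(\operatorname{conv}(L\cup\{y\}))-V_1(L).\tag{13}$$
This is a convex function of $y$, so $I_\delta L$ is closed and convex. Half-spaces containing $0$ have infinite measure. Hence $K_\delta=(I_\delta L)^\circ$, and so $I_\delta L=(K_\delta)^\circ$.

Apply Theorem 2 with $\psi=1$. Since $(y\cdot\nu_L(y))^2\varphi(y^\circ)^{-\alpha}=\kappa_{d-1}^\alpha$ and $(\kappa_{d-1}/a_d)^\alpha=(d+1)^\alpha/2$, we obtain (2). $\square$

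## 6. Applications

### 6.1 The threshold for $\ell_p$ balls

Let $K=B_p^d$ and $L=B_{p'}^d$, where $1<p<\infty$ and $1/p+1/p'=1$. Off the coordinate hyperplanes,
$$H_L(y)=(p'-1)^{d-1}(y\cdot\nu_L(y))^{d+1}\prod_i|y_i|^{p'-2}.$$
By (12), $k_K(u)$ is comparable to $\prod_i|u_i|^{-(p'-2)/(d+1)}$. So the limit in (5) is finite exactly when $p'<d+3$, that is, when
$$p>\frac{d+3}{d+2}.$$
For $d=2$, divergence for $p<5/4$ was shown in [4, Example 3.8], with the remark that this bound "appears to be sharp". This confirms it and settles the endpoint.

The same example shows that inscribed balls cannot supply the majorant. Let $u_1\to0$, with the other coordinates bounded away from $0$. The radius $\varrho(x(u))$ is at most the least eigenvalue of $A(u)$, which is $O(\partial_1^2h_K(u))=O(|u_1|^{p'-2})$. Hence $\varrho(x(u))^{-(d-1)/(d+1)}$ is not $\sigma$-integrable when $p'\ge2+\frac{d+1}{d-1}$. For $d\ge3$ this includes values $p'<d+3$, where the limit is finite.

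### 6.2 All $L_p$ affine surface areas with $-d<p<0$

Let $L$ be any convex body with $0\in\operatorname{int}L$. Put $L^\delta=((L^\circ)_\delta)^\circ$, using Lebesgue measure. For $-d<p<0$, let $q=-(d+1)p/(d+p)>0$. With $K=L^\circ$ we have $\rho_{L^\delta}/\rho_L-1=\Delta_\delta/h_{K_\delta}$. Theorem 4, (12) and (F2) give
$$\lim_{\delta\to0^+}\Big(\frac{a_d}\delta\Big)^{\alpha q}\int_{\mathbb S}\Big(\frac{\rho_{L^\delta}}{\rho_L}-1\Big)^q\rho_L^d\,d\sigma=\int_{\partial L}\Big(\frac{H_L}{(y\cdot\nu_L)^{d+1}}\Big)^{\frac p{d+p}}\,y\cdot\nu_L\,d\mathcal H^{d-1}=\operatorname{as}_p(L).$$
The case $q=1$, for $L$ of class $C^2_+$, is equivalent to the formula of Meyer and Werner [15].

### 6.3 Random polytopes

Let $W(K)=\frac2\omega\int h_K\,d\sigma$ be the mean width. Let $K_n$ be the convex hull of $n$ independent points with law $\mu$.

For a convex body $L$, let $L^{(n)}$ be the intersection of $L+B$ with $n$ independent half-spaces $\{y:y\cdot u\le h_L(u)+s\}$, where $(u,s)$ is uniform on $\mathbb S\times[0,1]$.

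**Theorem 8.** *For arbitrary convex bodies $K$ and $L$, the following hold in $(0,\infty]$.*

*(a) If $\mu$ is an admissible probability measure on $K$, then*
$$\lim_{n\to\infty}n^\alpha\,\mathbb E\big(W(K)-W(K_n)\big)=\frac{2\,\Gamma(1+\alpha)}{\omega\,a_d^\alpha}\int_{\mathbb S}\varphi(x(u))^{-\alpha}f_K(u)^{-\frac1{d+1}}\,d\sigma(u).$$

*(b) If $\mu$ is a probability measure on $\partial K$ with a positive continuous density $\varphi$ with respect to $\mathcal H^{d-1}$, and $\beta=2/(d-1)$, then*
$$\lim_{n\to\infty}n^\beta\,\mathbb E\big(W(K)-W(K_n)\big)=\frac{\Gamma(1+\beta)}{\omega\,\kappa_{d-1}^\beta}\int_{\mathbb S}\varphi(x(u))^{-\beta}f_K(u)^{-\frac1{d-1}}\,d\sigma(u).$$

*(c) For the circumscribed model,*
$$\lim_{n\to\infty}n^\alpha\,\mathbb E\,V(L^{(n)}\setminus L)=\Gamma(1+\alpha)\Big(\frac\omega{a_d}\Big)^\alpha\int_{\partial L}H_L^{-\frac1{d+1}}\,d\mathcal H^{d-1}.$$

Parts (a) and (b) were known when a ball rolls freely in $K$; see [7] and [9, Theorem 1.4] for (a), and [6] for (b). Part (c) was known when $L$ slides freely in a ball [9, Theorem 1.1].

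*Proof.* Let $\gamma=\alpha$ in (a) and $\gamma=\beta$ in (b). We first show that, for regular $u$,
$$\lim_{t\to0^+}t^{-1/\gamma}\mu(C_K(u,t))=m(u),\qquad\mu(C_K(u,t))\ge c\,M_K(u)^{-1/\alpha}\,t^{1/\gamma}\quad(0<t\le b_K(u)),\tag{14}$$
with $c>0$ independent of $u$ and $t$. In (a), $m$ is given by (10). In (b),
$$m(u)=2^{(d-1)/2}\kappa_{d-1}\,\varphi(x(u))\sqrt{f_K(u)}.$$

In (a), the limit is (10). The inequality follows from $\mu(C_K(u,t))\ge c'v_K(u,t)$. This is clear for $t\le\eta$, and for larger $t$ the left side is bounded below by (9).

In (b), write $C=C_K(u,t)$. Then $\mathcal H^{d-1}(C\cap\partial K)\ge|PC|\ge v_K(u,t)/t$, which gives the inequality. For the limit there are two cases.

- If $f_K(u)>0$, then by (F5) the normals on $C\cap\partial K$ tend uniformly to $u$. By Lemma 7,
$$\mathcal H^{d-1}(C\cap\partial K)\sim|PC|\sim\kappa_{d-1}(2t)^{(d-1)/2}\sqrt{f_K(u)}.$$
- If $f_K(u)=0$, then (9) gives $\mathcal H^{d-1}(\partial C)\le2dR\,v_K(u,t)/(rt)$. This is $o(t^{(d-1)/2})$ by (10).

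This proves (14). Now $h_K(u)-h_{K_n}(u)>t$ exactly when $C_K(u,t)$ contains no sample point. So
$$n^\gamma\,\mathbb E\big(W(K)-W(K_n)\big)=\frac2\omega\int_{\mathbb S}\int_0^\infty\big(1-\mu(C_K(u,sn^{-\gamma}))\big)^n\,ds\,d\sigma(u).$$
By (14), the integrand tends to $\exp(-m(u)s^{1/\gamma})$, whose integral in $s$ is $\Gamma(1+\gamma)m(u)^{-\gamma}$.

The integrand vanishes for $sn^{-\gamma}\ge b_K(u)$. By (14) it is therefore always at most $\exp(-cM_K(u)^{-1/\alpha}s^{1/\gamma})$, whose integral in $s$ is a constant times $M_K(u)^{\gamma/\alpha}$. Moreover, $m^{-\gamma}$ is comparable to $k_K^{\gamma/\alpha}$. If this function is integrable, Theorem 3 and dominated convergence apply. Otherwise Fatou's lemma gives the limit $+\infty$. This proves (a) and (b).

For (c), a point $y\in L+B$ is cut off by one random half-space with probability $\pi(y)=\omega^{-1}\int(y\cdot u-h_L(u))_+\,d\sigma(u)$. Let
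$$F(\tau)=V\{y\in(L+B)\setminus L:\pi(y)\le\tau\}.$$
By (13) and Theorem 1, as $\tau\to0^+$,
$$\tau^{-\alpha}F(\tau)\to\ell:=(\omega/a_d)^\alpha\int_{\partial L}H_L^{-1/(d+1)}\,d\mathcal H^{d-1}.$$
By Fubini's theorem,
$$n^\alpha\,\mathbb E\,V(L^{(n)}\setminus L)=\int_0^n(1-s/n)^{n-1}\,n^\alpha F(s/n)\,ds.$$
If $\ell<\infty$, the integrand is at most a constant times $e^{-s/2}s^\alpha$ for $n\ge2$, and the integral tends to $\Gamma(1+\alpha)\ell$. If $\ell=\infty$, use Fatou's lemma. $\square$
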